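\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Uniform Hyperbolicity of the Complexes of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curve Complex, Uniform Hyperbolicity, Optimal Constants, Multicurves}

\begin{abstract}
Give the curve complex $\CC(S_{g,p})$ the metric in which every simplex is regular and Euclidean with unit edges. Its $1$-skeleton is known to be hyperbolic with a constant independent of $g$ and $p$. We prove the same for the complex itself and for all of its skeleta: every geodesic triangle has a point within distance $40$ of its three sides. We also show that the optimal such constant for $\CC(S_{g,p})$ converges to $1/\sqrt2$ as $3g+p\to\infty$. The main tool is a family of surgery paths made of multicurves with many components.
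\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ be an orientable surface with genus $g$ and $p$ punctures, whose \textit{complexity} $\xi(S)=3g+p-4$ is at least $1$. A \textit{curve} is an isotopy class of essential (homotopically non-trivial and non-peripheral) simple loops. Two curves, or two sets of curves, are \textit{compatible} if they have disjoint representatives. A \textit{multicurve} is a set of pairwise compatible curves, and an \textit{$m$-multicurve} is one with exactly $m$ elements. The multicurves are the simplices of the \textit{curve complex} $\CC(S)$, which has dimension $\xi(S)$. Following \cite{MM1}, we make each simplex a regular Euclidean simplex with unit edges. The $n$-skeleton $\CC_n(S)$ is given its own path metric. Thus $\CC_1(S)$ is the \textit{curve graph} and $\CC_{\xi}(S)=\CC(S)$.

An \textit{$r$-center} of a geodesic triangle is a point within distance $r$ of each side. For a geodesic space $X$, let
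\[ \delta(X)=\inf\{r : \text{every geodesic triangle in $X$ has an $r$-center}\}. \]
Then $X$ is hyperbolic exactly when $\delta(X)$ is finite. A triangle is \textit{$r$-thin} if each side lies within distance $r$ of the union of the other two.

Masur and Minsky \cite{MM1} proved that $\CC(S)$ is hyperbolic, and Bowditch \cite{Bow1} gave a proof with constants logarithmic in $\xi$. Aougab \cite{Aou} showed that the hyperbolicity constant of the curve \textit{graph} is bounded independently of $S$, as did Bowditch \cite{Bow2}, Clay--Rafi--Schleimer \cite{CRS} and Hensel--Przytycki--Webb \cite{HPW}. The last of these papers produces $17$-centers, and Katayama--Kuno \cite{KK} produce $15$-centers when $S$ is closed.

As Aougab points out after Theorem 1.1 of \cite{Aou}, the uniform hyperbolicity of $\CC(S)$ does not follow, because the quasi-isometry between the graph and the complex is not uniform. Indeed, the barycenters of two compatible $m$-multicurves are at distance at most $1/\sqrt m$, so a path of length $1$ in $\CC(S)$ can change all of its curves on the order of $\sqrt\xi$ times. Our first result extends Aougab's theorem from $n=1$ to every $n$:

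\begin{theorem}\label{uniform}
For every $S$ and every $1\le n\le\xi(S)$, we have $\delta(\CC_n(S))\le 40$, and geodesic triangles in $\CC_n(S)$ are $120$-thin. In particular, the curve complexes $\CC(S_{g,p})$ are uniformly hyperbolic.
\end{theorem}

For $n=1$ this constant is larger than those of \cite{HPW,KK}; what is new is its independence of $n$. In high dimensions the constant is much smaller, and we find its exact limit:

\begin{theorem}\label{sharp}
If $\xi(S)\ge2$ and $1\le n\le\xi(S)$, then
\[ \sqrt{\frac{n+1}{2n}}\ \le\ \delta(\CC_n(S))\ \le\ \frac1{\sqrt2}+\frac{18\,(13+\log_2(n+1))}{\sqrt{n+1}}. \]
In particular,
\[ \lim_{3g+p\to\infty}\delta(\CC(S_{g,p}))=\frac1{\sqrt2}. \]
\end{theorem}

The lower bound is the altitude of the regular $n$-simplex with unit edges. Both upper bounds come from the next theorem. Call two $m$-multicurves \textit{close} if some $m$-multicurve is compatible with both.

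\begin{theorem}\label{paths}
Let $m\ge1$, and suppose that $|\chi(S)|\ge26m$ or $m=1$. For any finite family of multicurves $(P_v)_{v\in V}$, there are $m$-multicurves $M_v$ and finite sets $\Lambda(u,v)=\Lambda(v,u)$ of $m$-multicurves such that, for all $u,v,w\in V$:
\begin{enumerate}
\item $\Lambda(u,v)$ contains a sequence from $M_u$ to $M_v$ whose consecutive terms are close;
\item every member of $\Lambda(u,v)$ is close to a member of $\Lambda(u,w)\cup\Lambda(w,v)$;
\item every member of $\Lambda(u,v)$ is compatible with every curve belonging to both $P_u$ and $P_v$.
\end{enumerate}
\end{theorem}

\textbf{How the upper bounds follow from Theorem \ref{paths}.}
Take $m$ proportional to $n$ and replace each multicurve by its barycenter. By (1) and (2), the sets $\Lambda(u,v)$ become coarse paths whose triangles are $O(1/\sqrt n)$-thin. A version of the ``guessing geodesics'' argument of Masur--Schleimer \cite{MS} and Bowditch \cite{Bow2} then shows that each of these barycenters is very near one which is compatible with a point very near the true geodesic. The remaining distance is essentially at most the circumradius of a regular simplex, which is less than $1/\sqrt2$.

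The paths in Theorem \ref{paths} are modeled on the unicorn paths of \cite{HPW}, from which we take the case $m=1$, and on the bicorn paths of Przytycki--Sisto \cite{PS}. In place of a single arc or curve made from two pieces, we use a graph made from two pieces and having a prescribed homological rank. Homology was used to control bicorns by Rasmussen \cite{Ras}. On a fixed surface, hyperbolicity of graphs of multicurves was studied by Hamenst\"adt \cite{Ham} and Vokes \cite{Vok}.

We do not determine $\delta(\CC(S))$ for any individual surface, nor the limit of the optimal thinness constants. Theorem \ref{sharp} suggests the following:

\begin{question}
Is $\delta(\CC(S))=1/\sqrt2+O(1/\xi(S))$?
\end{question}

\textbf{Organization of the paper.} Section 2 relates homological rank to the size of multicurves, and section 3 proves Theorem \ref{paths}. In section 4 we deduce Theorem \ref{uniform} and the upper bound in Theorem \ref{sharp}. In section 5 we construct a geodesic triangle which gives the lower bound.

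\section{Lower Bounds on the Size of Multicurves in Subsurfaces}

All homology has coefficients in $\mathbb Z/2$. The \textit{rank} $\rk(Y)$ of a finite graph or compact subsurface $Y\subset S$ is the dimension of the image of $H_1(Y)\to H_1(S)$. We allow $Y$ to be disconnected, and call a component \textit{inessential} if it lies in a disk with at most one puncture.

\begin{lemma}\label{inside}
A compact subsurface $Y\subset S$ with no inessential components contains a multicurve of $S$ with at least $\rk(Y)/2$ elements.
\end{lemma}

\begin{proof}
Choose a finite family $\mathcal P$ of disjoint simple loops in $Y$, including the components of $\partial Y$, which cuts $Y$ into annuli and pairs of pants. Let $M$ be the multicurve represented by the members of $\mathcal P$ that are essential in $S$. Let $\kappa$ be the total genus of $Y$, and let $\lambda$ be the number of curves of $M$ that bound a twice-punctured disk.

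There are $\kappa$ members of $\mathcal P$ whose union separates no component of $Y$. They have dual loops in $Y$, so they represent distinct non-separating curves of $S$. Hence $\kappa+\lambda\le|M|$. Also, $H_1(Y)$ is spanned by $\mathcal P$ and the $\kappa$ dual loops. It therefore suffices to show that the span of $\mathcal P$ in $H_1(S)$ has dimension at most $|M|+\lambda$.

Only the peripheral members of $\mathcal P$ need to be considered. Given a puncture $q$ cut off by one of them, let $c\in\mathcal P$ bound the largest once-punctured disk $D$ about $q$. The component of $Y$ containing $c$ does not lie in $D$, so some piece of $Y$ is adjacent to $c$ outside $D$. By maximality of $D$, this piece is a pair of pants, and neither of its other boundary loops $c',c''$ bounds a disk. If both are essential, then $[c]=[c']+[c'']$ lies in the span of $M$. Otherwise one of them, say $c'$, bounds a once-punctured disk, which is disjoint from $D$ by maximality. Then $c''$ bounds a twice-punctured disk containing $q$. As $\xi(S)\ge1$, the loop $c''$ is essential and bounds only one such disk. The two peripheral classes in this disk add up to $[c'']$, so together they add at most one dimension to the span of $M$.
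\end{proof}

\begin{lemma}\label{outside}
If $H\subset S$ is a finite graph, then $S\setminus H$ contains a multicurve with at least $|\chi(S)|/2-\rk(H)$ elements.
\end{lemma}

\begin{proof}
Let $Y$ be a regular neighborhood of $H$ in the interior of a compact core $S_0$ of $S$, and let $Z$ be the closure of $S_0\setminus Y$. In the exact sequence
\[ H_1(Z)\to H_1(S_0)\to H_1(S_0,Z)\cong H_1(Y,\partial Y)\cong H^1(Y), \]
the second map is given by intersection with the classes of $Y$. Its image therefore has dimension at most $\rk(H)$, and so $\rk(Z)\ge|\chi(S)|-\rk(H)$.

An inessential component of $Z$ is planar and contains at most one component of $\partial S_0$. Its homology is thus spanned by components of $\partial Y$. Deleting all such components lowers the rank of $Z$ by at most $\rk(H)$ in total. Now apply Lemma \ref{inside}.
\end{proof}

\begin{lemma}\label{pants}
Every pants decomposition of $S$ contains at least $|\chi(S)|/2$ curves that are linearly independent in $H_1(S)$.
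\end{lemma}

\begin{proof}
Every relation among the $3g+p-3$ curves is the boundary of a union of pairs of pants without punctures. There are $2g+p-2$ pairs of pants, and at least $p/2$ of them have a puncture. So the curves span a space of dimension at least $g-1+p/2=|\chi(S)|/2$.
\end{proof}

The next lemma is the source of thin triangles.

\begin{lemma}\label{three}
Let $G_1,G_2,G_3$ be subgraphs of a finite graph in $S$, each having at most $k$ components. Then
\[ \rk(G_1\cup G_2\cup G_3)\le 3k+\sum_{i<j}\rk(G_i\cup G_j). \]
\end{lemma}

\begin{proof}
Form a graph $\widetilde G$ from the disjoint union of the $G_i$ by adding, for each $i<j$ and each vertex of $G_i\cap G_j$, a \textit{connecting edge} between the two copies of that vertex. Collapsing the connecting edges gives a map from $\widetilde G$ to $G_1\cup G_2\cup G_3$. It is surjective on $H_1$, since every closed edge path lifts.

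For a component $C$ of $G_i$ and a cycle $z$ in $\widetilde G$, let $\phi_C(z)$ be the parity of the number of edges of $z$ connecting $C$ to $G_{i+1}$, with indices taken modulo $3$. These are at most $3k$ linear functionals on $H_1(\widetilde G)$. Suppose they all vanish on $z$. Since $z$ is a cycle, an even number of its edges leave each $C$. Hence $z$ has an even number of edges from $C$ to each of the other two graphs. The edges of $z$ connecting $G_i$ to $G_j$ can therefore be completed to a cycle $z_{ij}$ by paths in $G_i$ and $G_j$. Now $z+z_{12}+z_{13}+z_{23}$ has no connecting edges, so it is a sum of cycles in the $G_i$. Thus the image of $z$ in $H_1(S)$ lies in the sum of the images of the spaces $H_1(G_i\cup G_j)$.
\end{proof}

\section{Proof of Theorem \ref{paths}}

\textbf{Case 1: $|\chi(S)|\ge26m$.}

Put $k=2m$ and fix a complete hyperbolic metric of finite area on $S$. For each $v\in V$, extend $P_v$ to a pants decomposition, and use Lemma \ref{pants} to choose $k$ of its curves that are independent in $H_1(S)$. Call the union of their geodesic representatives the \textit{frame} of $v$. Each frame has rank $k$. The union of all the frames is a finite graph, of which each frame is a subgraph.

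Order the edges of each frame $A$ by going once around its first component, then once around its second, and so on. Let $A_s$ be the union of the first $s$ edges, with $A_0=\emptyset$. Then $A_s$ consists of closed geodesics and at most one arc, and it has at most $k$ components. We will use repeatedly that adding one edge to a graph raises its rank by at most $1$.

For frames $A$ and $B$, an \textit{$(A,B)$-graph} is a graph $G=A_s\cup B_t$ of rank exactly $k$. A component of $G$ containing none of the closed geodesics of $A_s$ or $B_t$ is one of the two arcs, or their union. So deleting the inessential components of a regular neighborhood of $G$ lowers its rank by at most $1$. By Lemma \ref{inside}, the neighborhood contains a multicurve with at least $\lceil(k-1)/2\rceil=m$ elements. For each such graph $G$, fix an $m$-multicurve $M(G)$ in its regular neighborhood. It can be realized arbitrarily near $G$.

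For any two of these graphs,
\begin{equation}\label{close}
\rk(G\cup G')\le6k\quad\Longrightarrow\quad M(G)\text{ and }M(G')\text{ are close}.
\end{equation}
Indeed, Lemma \ref{outside} gives a multicurve disjoint from $G\cup G'$ with at least $13m-12m=m$ elements.

Let $A,B,D$ be the frames of $u,v,w$. Define
\[ M_u=M(A),\qquad \Lambda(u,v)=\{M(G): G\text{ is an $(A,B)$-graph}\}. \]

To prove (1), let $s(t)$ be the largest $s$ with $\rk(A_s\cup B_t)\le k$. It exists because $\rk(B_t)\le k$. The graph $G_t=A_{s(t)}\cup B_t$ has rank exactly $k$: either it contains $A$, or adding one edge makes its rank exceed $k$. The function $s(t)$ is non-increasing, so $G_t\cup G_{t+1}=A_{s(t)}\cup B_{t+1}$ has rank at most $k+1$. The first graph $G_0$ is $A$, and the last one contains $B$. By \eqref{close}, the sequence of the $M(G_t)$, followed by $M(B)$, is as required.

To prove (2), let $G=A_s\cup B_t$ have rank $k$. Take the largest $r$ such that
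\[ \rk(A_s\cup D_r)\le k\quad\text{and}\quad\rk(D_r\cup B_t)\le k. \]
As before, one of these two graphs has rank exactly $k$; call it $G'$. By Lemma \ref{three}, $A_s\cup B_t\cup D_r$ has rank at most $6k$. It contains $G\cup G'$, so $M(G)$ is close to $M(G')\in\Lambda(u,w)\cup\Lambda(w,v)$.

To prove (3), let $\gamma$ belong to both $P_u$ and $P_v$. Its geodesic representative crosses neither $A$ nor $B$, so it is either disjoint from $A\cup B$ or a connected component of $A\cup B$. In both cases $\gamma$ can be isotoped off $A\cup B$, and is therefore compatible with every member of $\Lambda(u,v)$.

\medskip
\textbf{Case 2: $m=1$.}

Here two curves are close when their distance in the curve graph is at most $2$. Suppose first that $p>0$, and replace the punctures by boundary components. We use the following facts from \cite[Remark 3.2, Lemma 3.3 and Remark 5.1]{HPW}.

Let $a,b,d$ be essential arcs in pairwise minimal position, each with a preferred endpoint. The \textit{unicorn path} $\mathcal U(a,b)$ is a finite sequence of essential arcs contained in $a\cup b$. It runs from $a$ to $b$, its consecutive terms are compatible, and its reverse is $\mathcal U(b,a)$. Each of its terms is compatible with a term of $\mathcal U(a,d)$ or $\mathcal U(d,b)$. We put $\mathcal U(a,a)=(a)$. Moreover, there is a map $\psi$ from arcs to curves which sends compatible arcs to close curves, and such that any curve compatible with an arc $a$ is compatible with $\psi(a)$.

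For each $v$, choose an essential arc $a_v$ disjoint from $P_v$. Use geodesic representatives in a hyperbolic metric with geodesic boundary, with arcs orthogonal to the boundary, and give each arc a preferred endpoint. Then $M_v=\psi(a_v)$ and $\Lambda(u,v)=\psi(\mathcal U(a_u,a_v))$ satisfy (1)--(3).

If $p=0$, remove a small disk disjoint from the geodesic representatives of all the $P_v$, carry out this construction, and put the disk back. The last step sends essential curves to essential curves and preserves compatibility, so (1)--(3) persist. This proves Theorem \ref{paths}. \qed

\section{Independence of the Hyperbolicity Constant from the Dimension}

We regard a point $x\in\CC_n(S)$ as a non-negative function on the set of curves, with sum $1$, whose support $\supp x$ is a multicurve with at most $n+1$ elements. Let $\|\cdot\|$ be the $\ell^2$ norm. \textit{In this section and the next, distances and lengths refer to the path metric $d$ on $\CC_n(S)$ induced by this norm.} Edges have length $\sqrt2$, so $d$ is $\sqrt2$ times the metric of the introduction. We always have $d(x,y)\ge\|x-y\|$, and if $x,y$ lie in a common simplex of $\CC_n(S)$, then
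\begin{equation}\label{simplex}
d(x,y)=\|x-y\|\le\sqrt{\|x\|^2+\|y\|^2}.
\end{equation}
The space $\CC_n(S)$ is geodesic because it is connected and has finitely many isometry types of simplices \cite[Theorem I.7.19]{BH}.

Set
\[ N=n+1,\qquad m=\max\{1,\lfloor N/39\rfloor\},\qquad h=\sqrt{8/m}. \]
Then $2m\le N<78m$. As $\log_2(78m)/\sqrt m$ decreases for $m\ge1$,
\begin{equation}\label{numerical}
h\le\sqrt8,\qquad h\log_2N\le\sqrt8\,\log_278<18.
\end{equation}
If $m\ge2$, then $|\chi(S)|\ge\frac23(\xi+1)\ge\frac23N\ge26m$. So Theorem \ref{paths} always applies with this value of $m$. We identify each $m$-multicurve with its barycenter, which has norm $1/\sqrt m$. By \eqref{simplex}, close multicurves are at distance at most $h$.

\begin{lemma}\label{local}
Suppose that $d(x,y)\le1/N$, and that $M$ is an $m$-multicurve compatible with $\supp x\cap\supp y$. Then $d(x,M)\le1+h$.
\end{lemma}

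\begin{proof}
Let $\mu$ be the sum of the coordinates of $x$ outside $\supp y$. By the Cauchy--Schwarz inequality, $\mu\le\sqrt N\,\|x-y\|\le1/\sqrt N<1$. Write $x=(1-\mu)z+\mu w$, where $z,w$ lie in the simplex spanned by $\supp x$ and $\supp z=\supp x\cap\supp y$. Then
\[ d(x,z)\le\sqrt2\,\mu\le1/\sqrt m. \]

If $z$ has at most $m$ non-zero coordinates, put $z'=z$. Otherwise, let $\nu$ be the sum of all but its $m$ largest coordinates. Obtain $z'$ by deleting those and adding $\nu/m$ to each of the $m$ largest. Each deleted coordinate is at most $(1-\nu)/m$, so
\[ d(z,z')^2\le\frac{\nu(1-\nu)}m+\frac{\nu^2}m\le\frac1m. \]
Finally, $z'$ and $M$ lie in a simplex with at most $2m\le N$ vertices, so $d(z',M)\le\sqrt{1+1/m}$. The three distances add up to at most $1+5/(2\sqrt m)\le1+h$.
\end{proof}

Fix a geodesic triangle in $\CC_n(S)$. Subdivide each side into intervals of length $1/N$, allowing the last interval to be shorter. Let $V$ be the set of all subdivision points, including the corners, and apply Theorem \ref{paths} with $P_x=\supp x$. Below, (1), (2) and (3) refer to that theorem. The next proof follows the scheme of \cite[Proposition 3.1]{Bow2}, keeping the large term in Lemma \ref{local} separate from the small scale $h$.

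\begin{proposition}\label{stable}
If $\sigma$ is a side of the triangle with endpoints $x,y$, then every member of $\Lambda(x,y)$ is within distance
\[ R_0=1+h\,(11+\log_2N) \]
of $\sigma$.
\end{proposition}

\begin{proof}
If $x=y$, this follows from (3) and Lemma \ref{local}. Otherwise, let $x_0,\dots,x_L$ be the subdivision points of $\sigma$. For $i<j$, let $\sigma_{ij}$ be the part of $\sigma$ from $x_i$ to $x_j$, and put $\Lambda_{ij}=\Lambda(x_i,x_j)$. Choose $i<j$ and $c\in\Lambda_{ij}$ so that $R=d(c,\sigma_{ij})$ is as large as possible. We must show that $R\le R_0$.

Let $I$ be the smallest subsegment of $\sigma_{ij}$ containing all points of $\sigma_{ij}$ within distance $R+2h$ of $c$. Since $\sigma$ is a geodesic, $I$ has length at most $2R+4h$. Let $i'\ge i$ be the last index with $x_{i'}$ strictly before $I$, or $i'=i$ if there is none. Let $j'\le j$ be the first index with $x_{j'}$ strictly after $I$, or $j'=j$ if there is none. Then
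\[ 1\le j'-i'\le N(2R+4h)+2\le N(2R+13). \]

By (2), the point $c$ is within $2h$ of $\Lambda_{ii'}\cup\Lambda_{i'j'}\cup\Lambda_{j'j}$, where the first set is omitted if $i'=i$ and the last if $j'=j$. If $c$ were within $2h$ of the first set, then by maximality of $R$ it would be within $R+2h$ of $\sigma_{ii'}$, which is disjoint from $I$. The last set is excluded in the same way. Hence $c$ is within $2h$ of $\Lambda_{i'j'}$.

Now bisect the range of indices repeatedly, applying (2) each time. This shows that each member of $\Lambda_{i'j'}$ is within $h\lceil\log_2(j'-i')\rceil$ of some $\Lambda_{l,l+1}$ with $i'\le l<j'$. By (3) and Lemma \ref{local}, each member of $\Lambda_{l,l+1}$ is within $1+h$ of $x_l$. Therefore
\begin{equation}\label{recursion}
R\le1+h\bigl(4+\log_2N+\log_2(2R+13)\bigr).
\end{equation}
With \eqref{numerical}, this gives $R\le31+3\log_2(2R+13)$, and so $R<57$. Thus $\log_2(2R+13)<7$, and \eqref{recursion} yields $R\le R_0$.
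\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform} and of the upper bound in Theorem \ref{sharp}]
Let $x,y,z$ be the corners of the triangle, and consider the sequence in $\Lambda(x,y)$ given by (1). It starts in $\Lambda(x,z)$ and ends in $\Lambda(z,y)$. Its steps have length at most $h$, and by (2) each term is within $h$ of one of these two sets. So some term is within $2h$ of both. By Proposition \ref{stable}, that term is an $(R_0+2h)$-center. Returning to unit edges,
\[ \delta(\CC_n(S))\le\frac{R_0+2h}{\sqrt2}=\frac1{\sqrt2}+\frac{2\,(13+\log_2N)}{\sqrt m}. \]
The right side is at most $1/\sqrt2+26+2\log_278<40$. Since $2/\sqrt m<2\sqrt{78/N}<18/\sqrt N$, we also obtain the upper bound in Theorem \ref{sharp}.

For thinness, let $w$ be a point of the side $[x,y]$. Each term of the same sequence is within $R_0$ of $[x,w]$ or of $[w,y]$. By Lemma \ref{local}, its first term $M_x\in\Lambda(x,x)$ is within $R_0$ of $x$, and likewise its last term is within $R_0$ of $y$. So there are a term $c$ and points $w^-\in[x,w]$, $w^+\in[w,y]$ with $d(c,w^-)+d(c,w^+)\le2R_0+h$. Then
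\[ 2d(w,c)\le d(w^-,w^+)+d(w^-,c)+d(w^+,c)\le2(2R_0+h). \]
By (2) and Proposition \ref{stable}, $c$ is within $R_0+h$ of one of the other two sides. Hence $w$ is within $3R_0+2h<120\sqrt2$ of that side.
\end{proof}

\section{Sharpness of the Limiting Constant}

In this section $\xi(S)\ge2$, and $d$ is still the metric with edges of length $\sqrt2$. Put
\[ \rho=\sqrt{(n+1)/n}. \]
We construct a geodesic triangle such that every point of $\CC_n(S)$ is at distance at least $\rho$ from one of its sides. When the indices $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{configuration}
There are curves $\gamma_1,\gamma_2,\gamma_3$ such that $\gamma_i$ and $\gamma_j$ fill a subsurface $W_k$ which is a one-holed torus or a thrice-punctured disk, and $\gamma_k$ is the only curve that can be isotoped both into $W_i$ and into $W_j$.
\end{lemma}

\begin{proof}
Suppose $g\ge1$. Choose curves $\gamma_1,\gamma_2,\beta$, independent in $H_1(S;\mathbb Z)$, such that $\gamma_1$ and $\beta$ are disjoint and each meets $\gamma_2$ once. For $g\ge2$, take a chain of three curves with connected complement. For $g=1$, take $\gamma_1$ and $\beta$ to cut the torus into two annuli, each containing a puncture. Let $\gamma_3$ be the Dehn twist of $\beta$ about $\gamma_2$. Then $\gamma_1,\gamma_2,\gamma_3$ are independent, and any two meet once. The class of a curve lying in both $W_i$ and $W_j$ is a multiple of $[\gamma_k]$. A non-peripheral curve in a one-holed torus is determined by its primitive homology class up to sign. So the curve is $\gamma_k$, unless it is the boundary of both tori. In that case $W_i$ and $W_j$ would be isotopic, since both contain $\gamma_k$, and this contradicts independence.

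Suppose $g=0$, so that $p\ge6$. Choose disjoint arcs $e_1,e_2,e_3$ from a puncture $q_0$ to three other punctures $q_1,q_2,q_3$. Let $\gamma_i$ bound a neighborhood of $e_i$, so that $W_k$ is a neighborhood of $e_i\cup e_j$. There is an arc from $q_j$ to a fifth puncture which misses $W_j$ and crosses $\partial W_i$ once. A curve lying in both $W_i$ and $W_j$ can be realized in the complement of this arc in $W_i$. That complement is a twice-punctured disk, whose only curve is $\gamma_k$.
\end{proof}

Let $b_k=\partial W_k$, and let $K_k\subset\CC_n(S)$ be the full subcomplex spanned by the curves in $W_k$, including $b_k$. Any two distinct curves of $K_k$ other than $b_k$ intersect. So $K_k$ is a union of edges with the common endpoint $b_k$. By Lemma \ref{configuration},
\[ K_i\cap K_j=\{\gamma_k\},\qquad\text{and hence}\qquad\gamma_k\notin K_k,\quad b_i\notin K_k. \]

We use two standard results. A \textit{segment} is a straight path in a single simplex. Since $\CC_n(S)$ has finitely many isometry types of simplices, there is an integer $Q$ such that any two points at distance at most $2\sqrt2$ are joined by a geodesic made of at most $Q$ segments (\cite{BH}, Theorem I.7.28 and the proof of Theorem I.7.19).

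Next, the complement $Y_k$ of $W_k$ is connected and has complexity $\xi(S)-2\ge0$. Its curve graph, taken to be the Farey graph in complexity $0$, has infinite diameter \cite{MM1}. The curves outside $K_k$ are exactly those with non-empty subsurface projection to $Y_k$, and the projections of two compatible such curves have union of uniformly bounded diameter \cite[Lemma 2.3]{MM2}. We may thus choose a non-peripheral curve $a_k$ in $Y_k$, so far from the projection of $\gamma_k$ that
\begin{equation}\label{far}
\begin{gathered}
\text{every edge path from $a_k$ to $\gamma_k$ with at most $2Q+3$ edges}\\
\text{has a vertex in $K_k$.}
\end{gathered}
\end{equation}
By construction $a_k\notin K_k$. Also $a_k\notin K_i$, since otherwise the path $a_k,b_i,\gamma_k$ would contradict \eqref{far}.

The curve $a_k$ is compatible with $\gamma_i$ and $\gamma_j$. Define
\[ \sigma_k=[a_i,\gamma_k]\cup[\gamma_k,a_j],\qquad L_k=K_k\cup[a_k,\gamma_i]\cup[a_k,\gamma_j]. \]
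The paths $\sigma_1,\sigma_2,\sigma_3$ form a triangle with corners $a_1,a_2,a_3$.

\begin{lemma}\label{gate}
For $i\ne k$, every path from $L_k$ to $L_i$ made of at most $2Q$ segments meets both $K_k$ and $K_i$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $K_k$. Suppose the path misses it. Its initial point is joined to $a_k$ by one segment missing $K_k$. Since $L_i\cap K_k=\{\gamma_j\}$, its terminal point is joined to $\gamma_k$, through $a_i$ or $b_i$, by two segments missing $K_k$. This gives a path from $a_k$ to $\gamma_k$ which misses $K_k$ and has at most $2Q+3$ segments. At each endpoint of a segment, choose a curve in the support which is not in $K_k$. Consecutive choices are compatible, contradicting \eqref{far}.
\end{proof}

\begin{lemma}\label{geodesic}
Each $\sigma_k$ is a geodesic.
\end{lemma}

\begin{proof}
The length of $\sigma_k$ is $2\sqrt2$. Take a geodesic from $a_i$ to $a_j$ with at most $Q$ segments. By Lemma \ref{gate}, it passes through points $z\in K_i$ and $w\in K_j$. Let $z',w'$ be the vectors obtained from these by deleting the $\gamma_k$-coordinate; their supports are disjoint. Neither $a_i$ nor $a_j$ lies in $K_i\cup K_j$. So, in whichever order $z$ and $w$ occur,
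\begin{align*}
d(a_i,a_j)&\ge\sqrt{1+\|z\|^2}+\sqrt{\|z'\|^2+\|w'\|^2}+\sqrt{1+\|w\|^2}\\
&\ge\frac1{\sqrt2}\bigl(2+\|z\|+\|z'\|+\|w\|+\|w'\|\bigr).
\end{align*}
Write $z=t\,b_i+(1-t)\gamma$ for a curve $\gamma\ne b_i$ of $K_i$. Then $\|z\|\ge1-t$ and $\|z'\|\ge t$, so $\|z\|+\|z'\|\ge1$. The same holds for $w$, and hence $d(a_i,a_j)\ge2\sqrt2$.
\end{proof}

\begin{lemma}\label{cost}
Let $i\ne k$. Suppose a path starts at a point with $\gamma_k$-coordinate $0$, meets $K_i$, and ends on the edge $[\gamma_k,a_i]$. Then its length is at least $\rho$.
\end{lemma}

\begin{proof}
On a simplex with $q\le n+1$ vertices, the affine function with vertex values $v_1,\dots,v_q$ has gradient of squared norm
\begin{equation}\label{gradient}
\sum v_l^2-\frac1q\Bigl(\sum v_l\Bigr)^2\le\sum v_l^2-\frac1{n+1}\Bigl(\sum v_l\Bigr)^2.
\end{equation}
In particular, each coordinate function is $(1/\rho)$-Lipschitz on $\CC_n(S)$.

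Let the path meet $K_i$ at $z=t\,b_i+(1-t)\gamma$, where $\gamma\ne b_i$ is a curve of $K_i$. If $\gamma=\gamma_k$, then the $\gamma_k$-coordinate changes by $1-t$ before $z$, and the $b_i$-coordinate changes by $t$ after $z$. So the length is at least $\rho$.

If $\gamma\ne\gamma_k$, consider
\[ f(x)=x(\gamma)+x(b_i)-x(\gamma_k)-x(a_i). \]
Since $\gamma$ and $\gamma_k$ intersect, $f$ is non-zero on at most three vertices of any simplex, and its values there are $\pm1$. If there are at most two such vertices, \eqref{gradient} is at most $2$. If there are three, then $n\ge2$ and \eqref{gradient} is at most $3-1/(n+1)$. In both cases it is at most $4n/(n+1)$, so $f$ is $(2/\rho)$-Lipschitz. As $f(z)=1$ and $f=-1$ on $[\gamma_k,a_i]$, the length is again at least $\rho$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{sharp}]
Suppose a point $x$ is at distance less than $\rho$ from all three sides. For each $l$, choose a geodesic $\tau_l$ from $x$ to $\sigma_l$ of length less than $\rho$ with at most $Q$ segments.

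Since the curves $\gamma_l$ intersect, $x(\gamma_k)=0$ for some $k$. The path $\tau_k$ ends on an edge $[\gamma_k,a_i]\subset L_i$ with $i\ne k$, and it misses $K_i$ by Lemma \ref{cost}. The path $\tau_i$ ends on an edge $[\gamma_i,a_l]\subset L_l$ with $l\ne i$. Together, $\tau_k$ and $\tau_i$ join $L_i$ to $L_l$. By Lemma \ref{gate}, $\tau_i$ must therefore meet $K_i$ at some point $z$, and $z(\gamma_i)=0$ because $\gamma_i\notin K_i$.

The part of $\tau_i$ after $z$ also joins $L_i$ to $L_l$, so it meets $K_l$. By Lemma \ref{cost} its length is at least $\rho$, which is a contradiction. The triangle is geodesic by Lemma \ref{geodesic}. Returning to unit edges, we conclude that
\[ \delta(\CC_n(S))\ge\frac{\rho}{\sqrt2}=\sqrt{\frac{n+1}{2n}}. \qedhere \]
\end{proof}

\end{document}
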